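\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=24mm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\def\eps{\varepsilon}
\def\E{\mathbf E}
\def\Pb{\mathbf P}
\def\X{\mathcal X}
\def\M{\mathcal M}
\def\sgn{\operatorname{sgn}}

\title{Sharp rate and time of validity of the invariance principle for symmetric random walk in high-contrast periodic environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A symmetric periodic random walk with transition matrix $P^0+\eps^2V$, rescaled diffusively and supplemented with the label of the component it occupies, converges to a switching Brownian motion. We study the Prokhorov distance between the two processes on $[0,T]$ as a function of both $\eps$ and $T$. It is always $O(\eps\log\frac1\eps+\eps T^{1/4})$, and this order is attained exactly for the media whose slow links carry a circulation. Thus the invariance principle remains valid for $o(\eps^{-6})$ steps of the walk. We characterize the media for which it is valid no longer than that, and for each of them we find the order of the distance for all $T\ge1$.
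\end{abstract}

\section*{Introduction}

This work concerns a symmetric periodic random walk $\widehat X(n)$ on $\mathbb Z^d$, $d\ge1$, in which some transitions have probability of order one and others of order $\eps^2$. Piatnitski and Zhizhina \cite{PZ17} proved that $\eps\widehat X([t/\eps^2])$, together with a label showing which part of the period the walk occupies, converges in law to a Markov process. The label of the limit is a jump process, and its coordinate is a Brownian motion whose covariance depends on the label. We ask how close the walk is to this limit, and for how long it stays close.

The model is a discrete version of the double porosity problem of \cite{ADH,Al}. Markov limits in an extended state space have since been obtained for diffusions in periodic and random high-contrast media \cite{PPZ,APZ} and for jump processes in the continuum \cite{PZ24}. These results are qualitative. Error estimates are known for the related elliptic equations, see \cite{CC,BDG}, but they do not concern the laws of trajectories. For finite Markov chains with two time scales, switching diffusion limits were found in \cite{YZB}, and a strong approximation of occupation measures by a diffusion in \cite{YZ}.

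For a walk that does not depend on $\eps$ our question is answered by the theorem of Koml\'os, Major and Tusn\'ady \cite{KMT} and its extensions to vectors \cite{Za}, Markov chains \cite{MR} and cumulative processes \cite{BS}. The error on $[0,T]$ is then $O(\eps\log(T/\eps))$, so it remains small for exponentially long times. The constants in these theorems depend on the walk, and they give no bound that is uniform in the contrast.

We show that in high contrast the dependence on $T$ is polynomial. It is governed by two properties of the periodicity cell, neither of which is recorded in the limit generator. The medium has \emph{circulation} if the mean displacements made at the changes of label have a non-zero sum along some cycle of labels. It has \emph{uniform exits} if the law of the next label does not depend on the site at which the walk leaves its current component. As long as it is below one, the Prokhorov distance on $[0,T]$ has the exact order
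$$
\eps\log\tfrac1\eps+\eps T^{1/4}\qquad\hbox{or}\qquad \eps\log\tfrac1\eps+\eps^2T^{1/2}.
$$
The first formula holds for every medium with circulation, and the second for every medium with non-uniform exits and no circulation. In both cases the invariance principle holds on $[0,T]$ if and only if $T=o(\eps^{-4})$. For all the remaining media we prove that it lasts strictly longer; for them we do not determine the exact time. These statements form Theorem \ref{T2}. The structural assumptions of \cite{PZ17} on $P^0$ are not needed: its components may be finite clusters, fibres or layers, provided that together they conduct in all directions.

The main step is Theorem \ref{T1}, which couples the walk with the limit process plus an explicit correction of order $\eps$. As in \cite{MR,BS}, we start from regeneration and Zaitsev's theorem \cite{Za}, and Proposition \ref{P3} adapts the dyadic change of clock from \cite[Lemma 2.4]{MR}. Each change of label leaves errors in time and space, and these add up. We remove them by changes of measure of small relative entropy. The correction itself is removed by a Cameron--Martin shift along a path that follows it within a tube. The energy $T/R^2$ of such a path in a tube of width $R$ is known from the work of Lifshits and Setterqvist \cite{LS} on taut strings, and it is the source of the exponent $1/4$.

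\section{Problem setup}

Let $P=P^0+\eps^2V$ be, for all $0\le\eps\le\eps_0$, a symmetric stochastic matrix on $\mathbb Z^d$. We assume that $P^0$ and $V$ are periodic, that their entries vanish for $|x-y|>c_1$, and that $P$ is irreducible for $\eps>0$. The period is identified with a discrete torus $\mathbb T^d$, and we write
$$
p_\xi(y)=P^0(y,y+\xi),\qquad v_\xi(y)=V(y,y+\xi),\qquad y\in\mathbb T^d,\ \xi\in\mathbb Z^d.
$$
Let $B_1,\dots,B_N$, $N\ge2$, be the communicating classes of $P^0$ on $\mathbb T^d$. By symmetry they are closed and carry uniform invariant measures. The label $k(y)$ is the number of the class containing $y$.

Since $p_\xi(y)=p_{-\xi}(y+\xi)$, the drift of $P^0$ has zero mean on each class. Hence there is a corrector $h:\mathbb T^d\to\mathbb R^d$, unique up to a constant on each class, such that
\begin{equation}\label{corr}
\sum_\xi p_\xi(y)\phi_\xi(y)=0,\qquad\hbox{where}\quad \phi_\xi(y)=\xi+h(y+\xi)-h(y).
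\end{equation}
We set
$$
\Sigma_k=\frac1{|B_k|}\sum_{y\in B_k}\sum_\xi p_\xi(y)\,\phi_\xi(y)\otimes\phi_\xi(y).
$$
Our only further assumption is that
\begin{equation}\label{nondeg}
\Sigma_1+\dots+\Sigma_N\quad\hbox{is positive definite.}
\end{equation}
It holds for all the models of \cite{PZ17}. There each class is either a single slow site or a fast component, and for a fast component $\frac12\Sigma_k$ is the positive definite matrix $\Theta$ of that paper.

For $y\in B_k$ and $j\ne k$ let $a_j(y)=\sum_{\xi:\,y+\xi\in B_j}v_\xi(y)\ge0$ and $a(y)=\sum_{j\ne k}a_j(y)$. Put
$$
\alpha_{kj}=\frac1{|B_k|}\sum_{y\in B_k}a_j(y),\qquad \lambda_k=\sum_{j\ne k}\alpha_{kj},\qquad \mu_{kj}=\frac{\alpha_{kj}}{\lambda_k}.
$$
The rescaled walk is $X_\eps=(\widehat X_\eps,k_\eps)$, where $\widehat X_\eps(t)=\eps\widehat X([t/\eps^2])$ and $k_\eps(t)=k(\widehat X([t/\eps^2]))$. The limit process is $\X=(\widehat\X,k)$. Here $k(t)$ is the irreducible jump process with rates $\alpha_{kj}$, and $d\widehat\X=\Sigma_{k(t)}^{1/2}\,dw$ with an independent Brownian motion $w$. Both processes start from the same point $X_\eps(0)$, which is arbitrary.

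If $\alpha_{kj}>0$, the mean corrected displacement at a passage from $B_k$ to $B_j$ is
$$
m_{kj}=\frac1{|B_k|\alpha_{kj}}\sum_{y\in B_k}\ \sum_{\xi:\,y+\xi\in B_j}v_\xi(y)\phi_\xi(y).
$$
By symmetry $|B_k|\alpha_{kj}=|B_j|\alpha_{jk}$ and $m_{kj}=-m_{jk}$. Let $\M(t)$ be the sum of $m_{k(s-)k(s)}$ over the jump times $s\le t$ of $k$.
\begin{itemize}
\item[--] The medium has \emph{circulation} if the sum of the $m_{kj}$ along some closed path of the graph $\{\alpha_{kj}>0\}$ is not zero. This does not depend on the choice of $h$. If there is no circulation, then $\M(t)$ is a function of $k(0)$ and $k(t)$, and so it is bounded.
\item[--] The medium has \emph{uniform exits} if $a_j(y)=\mu_{kj}\,a(y)$ for all $j\ne k$ and $y\in B_k$. We put $\chi=0$ in this case and $\chi=1$ otherwise.
\end{itemize}

Throughout the paper
$$
\delta=\eps^2,\qquad L=\log(1/\eps),
$$
and $\eps$ is smaller than a constant determined by $P^0$ and $V$. The constants $c,C>0$, and those implied by $O$ and $\asymp$, depend only on $P^0$ and $V$.

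An estimate holds \emph{typically} if its constants can be chosen so that it fails with probability $O(\eps^{10})$. Every such estimate below follows from an exponential tail bound and a union bound over polynomially many (in $1/\eps$) events. Two cases occur repeatedly. First, on a time interval of polynomial length a Brownian motion typically satisfies
\begin{equation}\label{mod}
|w(s)-w(s')|\le C\sqrt{L(L+|s-s'|)}\quad\hbox{for all }s,s'.
\end{equation}
Second, we say that an adapted sequence $x_i$ has \emph{bounded exponential moments} if $\E[e^{c|x_i|}\mid\hbox{past}]\le C$. For $K\ge L$ consecutive terms of such a sequence, typically $\sum|x_i|\le CK$, and the partial sums of $x_i-\E[x_i\mid\hbox{past}]$ are $O(\sqrt{KL})$.

\section{Strong approximation}

In this section we couple the walk with the corrected process $(\widehat\X+\eps\M,k)$.

\begin{theorem}\label{T1}
Let $L\le R\le\eps^{-1}$ and $R^2\le T\le\eps^{-6}$. There is a coupling of $X_\eps$ and $\X$ such that, outside an event of probability at most
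$$
C\eps^2\sqrt T\,\Big(\chi+\frac LR\Big),
$$
some increasing homeomorphism $\tau$ of $[0,\infty)$ satisfies, for all $t\le T$,
\begin{equation}\label{main1}
|\tau(t)-t|\le\frac{C\eps^2R^2}{L},\qquad k_\eps(t)=k(\tau(t)),\qquad
\big|\widehat X_\eps(t)-\widehat\X(\tau(t))-\eps\M(\tau(t))\big|\le C\eps R.
\end{equation}
\end{theorem}

We first decompose the trajectory. Let $t_0=0$, and let $t_1<t_2<\dots$ be the times at which $\widehat X$ changes its class. The $i$-th \emph{sojourn} is the part of the trajectory between $t_{i-1}$ and $t_i$. It starts at a site $Z_i\in\mathbb T^d$ with label $k_i=k(Z_i)$.

A path $\gamma$ is given by a starting site in $\mathbb T^d$ and a finite sequence of steps $\xi\in\mathbb Z^d$. We denote by $|\gamma|$ its length, by $\phi(\gamma)$ the sum of $\phi_\xi(y)$ along it, and by $P(\gamma)$, $P^0(\gamma)$ the products of its transition probabilities. Reversal of a path preserves both weights and changes the sign of $\phi$.

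Fix $z\in B_k$. A \emph{loop} is a path in $B_k$ from $z$ to its first return to $z$ on the torus. For a loop, $\phi(\gamma)$ is the displacement in $\mathbb Z^d$. A loop is \emph{fast} if $P^0(\gamma)>0$, and \emph{slow} otherwise. An \emph{open path} is a path in $B_k$, possibly empty, that starts at $z$ and does not return there. A \emph{tail} is an open path followed by an exit step from $B_k$. A sojourn started at $z$ consists of a number of loops and one tail. Let $q_z$ be the total $P$-weight of the tails; the loops then have total weight $1-q_z$.

The following four propositions are proved in the Appendix.

\begin{proposition}\label{P1}
Let $z\in B_k$.

{\rm(a)} Summing over all loops and open paths, we have
$\sum P^0(\gamma)e^{c|\gamma|}\le C$ and $\sum|P(\gamma)-P^0(\gamma)|e^{c|\gamma|}\le C\delta$. Summing over loops, we have
$$
\sum|\gamma|P^0(\gamma)=|B_k|,\qquad \sum\phi(\gamma)\otimes\phi(\gamma)P^0(\gamma)=|B_k|\Sigma_k.
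$$

{\rm(b)} $q_z=\delta|B_k|\lambda_k(1+O(\delta))$. The sojourn ends with a given exit step $(y,\xi)$ with probability $\frac{v_\xi(y)}{|B_k|\lambda_k}(1+O(\delta))$. Given this step, the tail $\gamma$ satisfies $\E e^{c|\gamma|}\le C$ and $\E\phi(\gamma)=\phi_\xi(y)+O(\delta)$.

{\rm(c)} There is a function $\psi$ on $\mathbb T^d$, bounded uniformly in $\eps$, such that
$\E_zt_1=(\delta\lambda_{k(z)})^{-1}+\psi(z)-\E_z\psi(Z_2)$ for all $z$.
\end{proposition}

\begin{proposition}\label{P2}
Let $\Delta_n$ be the total variation distance between the law of $(k_1,\dots,k_{n+1})$ and the law of the first $n+1$ states visited by $k(t)$. Then $\Delta_n\le C\chi\delta\sqrt n$. If $C\delta^{-1}\le n\le\delta^{-2}$, then also $\Delta_n\ge c\chi\delta\sqrt n$.
\end{proposition}

\begin{proposition}\label{P3}
Let $0<U\le\eps^{-9}$ and $0<\sigma\le C$. Let $\beta$ and $w$ be independent standard Brownian motions on $[0,U]$ with values in $\mathbb R$ and $\mathbb R^d$, and put $t(u)=u+\sigma\beta(u)$. On an extension of the probability space there is a standard Brownian motion $b$ on $[0,1]$, independent of $\beta$, such that $w(U)=\sqrt U\,b(1)$ and, with probability $1-O(\eps^{20})$,
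$$
|w(u)-\sqrt U\,b(r)|\le C\big(L+|t(u)-r\,t(U)|\big)\quad\hbox{for all }u\in[0,U],\ r\in[0,1].
$$
\end{proposition}

\begin{proposition}\label{P4}
Let a random vector $v$ and a random symmetric matrix $H$ satisfy $|\E v|+|\E H|\le C\delta$ and $\E(|v|+|H|)^4\le C\delta^2$. Replace $(v,H)$ by $(0,0)$ on the event $|v|+|H|>\frac1{10}$, which has probability $O(\delta^2)$. Then the mixture of the normal laws $\mathcal N(v,I+H)$ has relative entropy $O(\delta^2)$ with respect to $\mathcal N(0,I)$.
\end{proposition}

We also use the following form of Zaitsev's theorem.

\medskip\noindent
{\bf Theorem} \cite{Za}. {\sl Let $x_1,\dots,x_n$, $n\ge3$, be i.i.d.\ centred random vectors with identity covariance and $\E e^{c|x_1|}\le C$. They can be coupled with a standard Brownian motion $w$ so that
$$
\Pb\Big(\max_{j\le n}|x_1+\dots+x_j-w(j)|>C'(\log n+s)\Big)\le e^{-s},\qquad s\ge0,
$$
where $C'$ depends only on $c$, $C$ and the dimension.}

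\medskip\noindent
The hypothesis in \cite{Za} is a bound on the third derivatives of the logarithmic Laplace transform in a complex ball. It follows from ours by Cauchy's estimates.

\begin{proof}[Proof of Theorem \ref{T1}]
We work in unscaled variables. Put $K=\lceil C_1R^2/L\rceil$, so that $C_1L\le K\le T$ and $\delta K\le1$. We consider the first $n$ sojourns, where $n$ is a multiple of $K$ between $C_2T$ and $(C_2+1)T$. The constants $C_1$, $C_2$ are large.

\medskip
\emph{Step 1. Gaussian description of the sojourns.}
For $z\in B_k$ define, with sums over the fast loops,
$$
\nu_z=\sum|\gamma|P(\gamma),\quad \kappa_z=\frac{q_z}{\nu_z},\quad
\sigma_z^2=\frac1{\nu_z}\sum|\gamma|^2P(\gamma),\quad
S_z=\frac1{\nu_z}\sum\phi(\gamma)\otimes\phi(\gamma)P(\gamma).
$$
By Proposition \ref{P1}(a), the displacement of every fast loop lies in the range of $\Sigma_k$, and $S_z=\Sigma_k+O(\delta)$. Hence $S_z$ and $\Sigma_k$ have the same range, and
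\begin{equation}\label{par}
\kappa_z=\delta\lambda_k(1+O(\delta)),\qquad 1\le\sigma_z\le C,\qquad S_z^{1/2}=\Sigma_k^{1/2}+O(\delta).
\end{equation}

We realize the walk as follows. For each $z$ take an independent Poisson process of fast loops on the half-line $u\ge0$, with intensity $P(\gamma)\,du/\nu_z$. Independently, draw the successive tails with probabilities $P(\gamma)/q_{Z_i}$; they determine the sites $Z_i$. Given the tails, let $u_i$ be independent exponential variables with rates $\kappa_{Z_i}$. The $i$-th sojourn takes the next unused interval of length $u_i$ from the Poisson process with index $Z_i$. On this interval we add an independent Poisson process of slow loops with intensity $P(\gamma)\,du/\nu_{Z_i}$, concatenate all the loops in their order, and append the tail. A sequence of loops $\gamma_1,\dots,\gamma_j$ then has probability $P(\gamma_1)\cdots P(\gamma_j)q_{Z_i}$, so the walk has the correct law.

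Let $\ell_i$ be the total length of the slow loops and the tail of the $i$-th sojourn, and let $\zeta_i$ be the sum of $\phi$ along them. Then $|\zeta_i|\le C\ell_i$. Given $u_i$, the slow loops contribute to $\zeta_i$ a symmetric compound Poisson variable. By Proposition \ref{P1}(a) its fourth moment is at most $C(1+\delta u_i)^2$, and the total length $\ell$ of these loops satisfies $\E[e^{s\ell}\mid u_i]\le e^{Cs\delta u_i}$ for $0\le s\le c$. Thus $\ell_i$ has bounded exponential moments whenever $\delta u_i$ does. In particular, typically all $\ell_i$ are $O(L)$.

For fixed $z$, the total length and the total displacement of the fast loops in $[0,u]$ form a compound Poisson process. By reversal of loops, its mean is $(u,0)$ and its covariance is block diagonal with blocks $\sigma_z^2u$ and $S_zu$. We apply Zaitsev's theorem to its normalized unit increments in $\mathbb R\times\operatorname{range}\Sigma_k$. This gives independent standard Brownian motions $\beta^z,w^z$ such that, typically, the process stays within $CL$ of $(u+\sigma_z\beta^z(u),S_z^{1/2}w^z(u))$ for all $u\le\eps^{-9}$. The couplings for different $z$ are made independently of each other and of the tails, the $u_i$ and the slow loops. Typically $\sum_{i\le n}u_i\le\eps^{-9}$, and all the loops used have length $O(L)$.

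Let $\beta_i,w_i$ be the increments of $\beta^{Z_i},w^{Z_i}$ on the interval used by the $i$-th sojourn. Given the tails, the $u_i$ and the slow loops, these are independent Brownian motions. Put
$$
D_i=u_i+\sigma_{Z_i}\beta_i(u_i),
$$
and let $b_i$ be obtained from $\beta_i,w_i$ by Proposition \ref{P3} (by Brownian scaling if $u_i>\eps^{-9}$). The $b_i$ are i.i.d.\ and independent of the \emph{data}, by which we mean the tails, the slow loops and the pairs $(u_i,D_i)$, $i\le n$.

The approximation errors telescope within each of the finitely many Poisson processes. Therefore, typically, for all $i\le n$ and $r\in[0,1]$,
\begin{align}
t_i&=\sum_{j\le i}(D_j+\ell_j)+O(L),\label{time}\\
\widehat X\big([t_{i-1}+r(t_i-t_{i-1})]\big)-\widehat X(0)
&=\sum_{j<i}\big(\sqrt{u_j}S_{Z_j}^{1/2}b_j(1)+\zeta_j\big)+\sqrt{u_i}S_{Z_i}^{1/2}b_i(r)+O(L).\label{space}
\end{align}
To get the term with $b_i(r)$, let $u\in[0,u_i]$ be the position of the loop being traversed, with $u=u_i$ during the tail. The time spent in the current sojourn is $u+\sigma_{Z_i}\beta_i(u)+O(L)$, and it also equals $rD_i+O(L)$. The displacement is $S_{Z_i}^{1/2}w_i(u)+O(L)$, so Proposition \ref{P3} applies.

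\medskip
\emph{Step 2. Exponential holding times.}
For $x\ge0$ and $s>0$ let
$$
f_{x,s}(u)=(2\pi su)^{-1/2}\exp\Big(-\frac{(u-x)^2}{2su}\Big),\qquad u>0.
$$
This is the reciprocal inverse Gaussian density, with mean $x+s$. Since $f_{x,2s}$ integrates to one, under $f_{x,s}$ we have $\E\exp\frac{(u-x)^2}{4su}=\sqrt2$.

Condition on $Z_i=z$, drop the index $z$, and put $g=\sqrt{1+2\kappa\sigma^2}=1+O(\delta)$. The joint density of $(u_i,D_i)$ factorizes:
$$
\frac{\kappa e^{-\kappa u}}{\sqrt{2\pi\sigma^2u}}\,e^{-(D-u)^2/(2\sigma^2u)}
=\frac\kappa g\,e^{(D-g|D|)/\sigma^2}\,f_{|D|/g,\ \sigma^2/g^2}(u).
$$
So $D_i$ is distributed as $D_i^+-D_i^-$, where $D_i^\pm$ are independent exponential variables with rates $\kappa^\pm=(g\mp1)/\sigma^2$. Here $\kappa^+=\delta\lambda_{k_i}(1+O(\delta))$ and $\kappa^-\asymp1$. The data can thus be generated one sojourn after another, in the following order: the tail, then $D_i^\pm$, then $u_i$ given $D_i$, then the slow loops.

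We modify this procedure in one place. Let $E_i=E_i^0/(\delta\lambda_{k_i})$, where the $E_i^0$ are independent standard exponential variables, independent of the tails. Put $\theta=L^2/R^2\le1$ and
\begin{equation}\label{feedback}
D_i^+=\frac{1-\theta\delta\sgn J_{i-1}}{\kappa^+_{Z_i}}\,E_i^0,\qquad
J_i=\sum_{j\le i}(D_j+\ell_j-E_j)+\psi(Z_{i+1}),
\end{equation}
with $\sgn0=1$. At each step one exponential rate is multiplied by $1+O(\theta\delta)$. By the chain rule, the modified data have relative entropy $O(n\theta^2\delta^2)$ with respect to the original data. By Pinsker's inequality the two can be coupled so that they coincide outside an event of probability
\begin{equation}\label{cost1}
C\theta\delta\sqrt n\le C\delta\sqrt T\,L/R.
\end{equation}
We do this independently of the $b_i$, and from now on we use the modified data.

With $x_i=|D_i|/g$ we have $|x_i-E_i|\le D_i^-+C\delta E_i$. Consequently
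\begin{equation}\label{uE}
(\sqrt{u_i}-\sqrt{E_i})^2\le\frac{2(u_i-x_i)^2}{u_i}+2D_i^-+C\delta E_i.
\end{equation}
The right-hand side has bounded exponential moments. Hence so do $\delta u_i$, $\ell_i$ and $J_i-J_{i-1}$.

For $\theta=0$ the conditional mean of $D_i+\ell_i$ would be $\E_{Z_i}t_1$, and $J_i$ would be a martingale by Proposition \ref{P1}(c). The modification shifts the mean of $D_i$ by $-\theta(\lambda_{k_i}^{-1}+O(\delta))\sgn J_{i-1}$. It shifts the mean of $u_i$ by $O(\theta)$, and therefore the mean of $\ell_i$ by $O(\theta\delta)$. So $y_i=(J_i-J_{i-1})\sgn J_{i-1}$ has conditional mean at most $-c\theta$, and $\E[e^{c'\theta y_i}\mid\hbox{past}]\le1$ for a small constant $c'$. It follows that typically all sums of consecutive $y_i$ are at most $CL/\theta$, and all $|y_i|$ are at most $CL$. Summing from the last change of sign of $J$, we get $|J_i|\le CL/\theta$.

Put $s_i=E_1+\dots+E_i$. When the two sets of data coincide, \eqref{time} typically gives
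\begin{equation}\label{time2}
|t_i-s_i|\le CR^2/L,\qquad i\le n.
\end{equation}

\medskip
\emph{Step 3. Removal of the spatial errors.}
Let $\eta_i=\zeta_i-m_{k_ik_{i+1}}$. For $s=s_{i-1}+rE_i$, $0\le r<1$, define
\begin{align*}
Y(s)&=\sum_{j<i}\big(\sqrt{u_j}S_{Z_j}^{1/2}b_j(1)+\eta_j\big)+\sqrt{u_i}S_{Z_i}^{1/2}b_i(r),\\
W(s)&=\sum_{j<i}\sqrt{E_j}\,\Sigma_{k_j}^{1/2}b_j(1)+\sqrt{E_i}\,\Sigma_{k_i}^{1/2}b_i(r),
\end{align*}
and at $s=s_n$ take the full sums. Let $\mathcal G$ be generated by $k_1,\dots,k_{n+1}$ and $E_1,\dots,E_n$. Given $\mathcal G$, the process $W$ has the required Gaussian law, but $Y-W$ may grow like $\sqrt i$. We construct a process $W'$ that stays close to $Y$ and has almost the same conditional law as $W$.

Split the sojourns into groups of $K$ consecutive ones. Consider the event that in every group
\begin{equation}\label{good}
\sum\delta E_i\le CK,\qquad A:=\sum E_i\Sigma_{k_i}\ge cK\delta^{-1}I.
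\end{equation}
It belongs to $\mathcal G$. From any site, each class is visited within $N$ sojourns with probability at least $c$. Hence, by \eqref{nondeg}, a group violates \eqref{good} with probability at most $Ce^{-cK}$, and the event is typical if $C_1$ is large. Off this event we put $W'=W$. From now on we work on it.

\smallskip
\emph{The increments of $Y$ over the groups.}
Let $\mathcal F_i$ be generated by $\mathcal G$ and all the variables of the first $i$ sojourns. By Proposition \ref{P1}(b), the probability of any prescribed sequence of future labels changes only by a factor $1+O(\delta)$ when the starting site varies within its class. So, given $\mathcal F_{i-1}$, the $i$-th exit step is distributed over the steps from $B_{k_i}$ to $B_{k_{i+1}}$ with weights $v_\xi(y)(1+O(\delta))$. The law of the tail given that step is unaffected. By the definition of $m_{kj}$, the symmetry of the slow loops and Step 2, we get, conditionally on $\mathcal F_{i-1}$,
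\begin{equation}\label{moments}
\begin{aligned}
|\E\eta_i|&\le C\delta,&\qquad \|\eta_i\|_4^2&\le C(1+\delta E_i),\\
|\E u_i-E_i|&\le C(1+\delta E_i),& \|u_i-E_i\|_4&\le C\delta^{-1/2}(1+\delta E_i).
\end{aligned}
\end{equation}
The third bound uses the mean of $f_{x,s}$, and the fourth follows from \eqref{uE}.

Given all the variables of Step 2, the increment $\Delta Y$ over a group is normal with mean $\sum\eta_i$ and covariance $A'=\sum u_iS_{Z_i}$. Thus $A^{-1/2}\Delta Y$ has the law $\mathcal N(v,I+H)$, where
$$
v=A^{-1/2}\sum\eta_i,\qquad H=A^{-1/2}(A'-A)A^{-1/2}.
$$
Now condition only on the field $\mathcal F_i$ at the beginning of the group. By \eqref{par}, \eqref{good} and \eqref{moments},
$$
|\E v|\le C\delta\sqrt{\delta K}\le C\delta,\qquad |\E H|\le C\delta,\qquad \|v\|_4+\|H\|_4\le C\sqrt\delta.
$$
The last bound uses Burkholder's inequality for $v$ and the triangle inequality for $H$.

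On the exceptional event of Proposition \ref{P4}, replace $\Delta Y$ by a fresh $\mathcal N(0,A)$ vector. By that proposition, convexity and the chain rule, the resulting sequence has, given $\mathcal G$, relative entropy $O(\delta^2n/K)$ with respect to the product of the laws $\mathcal N(0,A)$. A replacement occurs with probability $O(\delta^2n/K)$. Hence, given $\mathcal G$, the law of the original sequence $(\Delta Y)$ is within total variation distance
\begin{equation}\label{cost2}
C\delta\sqrt{n/K}\le C\delta\sqrt T\,L/R
\end{equation}
of the law of the sequence $(\Delta W)$.

\smallskip
\emph{The paths inside a group.}
Measure $Y$ and $W$ from their values at the beginning of the group. By \eqref{par} and \eqref{uE}, typically
\begin{equation}\label{var}
\sum\big|\sqrt{u_i}S_{Z_i}^{1/2}-\sqrt{E_i}\,\Sigma_{k_i}^{1/2}\big|^2\le CK.
\end{equation}
Without conditioning on $\mathcal G$, the $\eta_i$ have bounded exponential moments and conditional means $O(\delta)$. Together with the Gaussian maximal inequality this gives, typically,
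\begin{equation}\label{inside}
\sup|Y-W|\le C\sqrt{KL}\le CR\quad\hbox{within every group.}
\end{equation}

Condition on all the variables of Step 2, so that $Y$ and $W$ are jointly Gaussian. Let $A(s)$ be the covariance of $W(s)$. The bridge $W^\circ(s)=W(s)-A(s)A^{-1}\Delta W$ is independent of $\Delta W$, and its law depends only on $\mathcal G$. The matrix $A'$ is invertible, since $S_z$ and $\Sigma_{k(z)}$ have the same range. Put
$$
\mathsf g=(A')^{-1/2}\Big(\Delta Y-\sum\eta_i\Big),\qquad \Gamma(s)=\operatorname{Cov}(W^\circ(s),\mathsf g),
$$
and let $\mathsf g'$ be a fresh standard normal vector. The process $W^\circ-\Gamma\mathsf g$ is independent of $\mathsf g$. Therefore $W^\circ+\Gamma(\mathsf g'-\mathsf g)$ has the law of $W^\circ$ and is independent of $\Delta Y$. Define the increments of $W'$ in the group by
$$
W'(s)=W^\circ(s)+\Gamma(s)(\mathsf g'-\mathsf g)+A(s)A^{-1}\Delta Y.
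$$
Given $\mathcal G$ alone, the new bridges have the correct laws and are independent of each other and of the sequence $(\Delta Y)$. So the conditional laws of $W'$ and $W$ are within the distance \eqref{cost2}.

The processes $W'$ and $Y$ have the same increment over each group. Inside a group,
$$
W'-Y=(W-Y)+A(s)A^{-1}(\Delta Y-\Delta W)+\Gamma(s)(\mathsf g'-\mathsf g).
$$
By \eqref{good} and \eqref{var} we have $|A(s)A^{-1}|\le C$ and $A'\ge cK\delta^{-1}I$. Since $W^\circ$ is independent of $\Delta W$,
$$
|\Gamma(s)|=\big|\operatorname{Cov}(W^\circ(s),\Delta Y-\Delta W)(A')^{-1/2}\big|
\le C\sqrt{K/\delta}\,\sqrt K\,\sqrt{\delta/K}=C\sqrt K.
$$
Typically $|\mathsf g|+|\mathsf g'|\le C\sqrt L$ in all the groups. With \eqref{inside} we conclude that typically
\begin{equation}\label{WY}
\sup_{s\le s_n}|W'(s)-Y(s)|\le CR.
\end{equation}

\medskip
\emph{Step 4. Conclusion.}
Consider the labels, the holding times and the displacement of the process $(\eps^{-1}\widehat\X(\delta s),k(\delta s))$ up to its $n$-th jump. Given the labels, the holding times and the displacement have the same law as $((E_i),W)$. By Proposition \ref{P2} and \eqref{cost2}, we can construct $\X$ so that these objects coincide with $((k_i),(E_i),W')$ outside an event of probability $C\delta\sqrt T(\chi+L/R)$.

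Let $\tau$ be piecewise linear with $\tau(\delta t_i)=\delta s_i$ for $i\le n$, and with slope one afterwards. For large $C_2$, typically $\delta s_n>2T$, and then $\delta t_n>T$ by \eqref{time2}. Now \eqref{main1} follows from \eqref{space}, \eqref{time2} and \eqref{WY}. The remaining exceptional probabilities are \eqref{cost1} and $O(\eps^{10})$.
\end{proof}

\section{Invariance principle, rate of convergence on long time intervals}

For paths $\omega=(x,k)$ and $\omega'=(x',k')$, the Skorokhod distance on $[0,T]$ is
$$
d_T(\omega,\omega')=\inf_\tau\,\sup_{t\le T}\Big(|\tau(t)-t|+|x(t)-x'(\tau(t))|+\mathbf 1\{k(t)\ne k'(\tau(t))\}\Big),
$$
where $\tau$ runs over the increasing homeomorphisms of $[0,T]$. Since $\widehat\X$ is continuous, we also compare the coordinates uniformly, and put
$$
\varrho_T(\omega,\omega')=\max\Big\{d_T(\omega,\omega'),\ \sup_{t\le T}|x(t)-x'(t)|\Big\}.
$$
Let $\Pi_T(\eps)$ be the corresponding Prokhorov distance in its coupling form. That is, $\Pi_T(\eps)$ is the infimum of those $\rho>0$ for which some coupling satisfies $\Pb(\varrho_T(X_\eps,\X)>\rho)\le\rho$.

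\begin{theorem}\label{T2}
The following estimates hold for all small $\eps$, all $T\ge1$ and all starting points.
\begin{itemize}
\item[\rm(i)] If the medium has circulation, then
$$
\Pi_T(\eps)\asymp\min\big\{1,\ \eps L+\eps T^{1/4}\big\}.
$$
\item[\rm(ii)] If it has no circulation and its exits are not uniform, then
$$
\Pi_T(\eps)\asymp\min\big\{1,\ \eps L+\eps^2T^{1/2}\big\}.
$$
\item[\rm(iii)] If it has no circulation and its exits are uniform, then
$$
c\,\eps L\le\Pi_T(\eps)\le C\big(\eps L+\eps^{3/2}L^{1/2}T^{1/4}\big).
$$
\end{itemize}
\end{theorem}

\begin{corollary}\label{C1}
For every medium, $\Pi_{T(\eps)}(\eps)\to0$ if $T(\eps)=o(\eps^{-4})$. This condition on $T(\eps)$ is necessary if and only if the medium has circulation or non-uniform exits.
\end{corollary}

The lower bounds that grow with $T$ will be proved using only $d_T$. So the corollary also holds for the Skorokhod distance alone.

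\begin{remark}
For fixed $T$ the distance is of order $\eps L$, uniformly in the starting point. Since $\X$ is invariant under spatial shifts, this gives the convergence in the Skorokhod space on $[0,\infty)$ for any convergent initial laws. It also gives the uniform convergence of the semigroups on continuous functions vanishing at infinity. Thus the convergence statements of Theorems 1--3 of \cite{PZ17} follow from Theorem \ref{T2}.
\end{remark}

The next proposition, proved in the Appendix, bounds the cost of removing the correction $\eps\M$.

\begin{proposition}\label{P5}
Let $R\ge L$ and $R^2\le T\le\eps^{-6}$. The process $\X$ can be coupled with a copy $\X'$ of itself so that, outside an event of probability $C\eps\sqrt T/R$, we have $k'=k$ and $|\widehat\X'-\widehat\X-\eps\M|\le C\eps R$ on $[0,T]$.
\end{proposition}

\begin{proof}[Proof of the upper bounds in Theorem \ref{T2}]
Denote by $\rho$ the sum of the two terms in the bound to be proved. We may assume that $\rho\le1$. In the three cases we take, respectively,
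$$
R=L+T^{1/4},\qquad R=L,\qquad R=L+(\eps L)^{1/2}T^{1/4},
$$
so that $\eps R\le\rho$. We apply Theorem \ref{T1} on the interval $[0,T']$, where $T'=2T+R^2\le\eps^{-6}$.

In cases (ii) and (iii) the process $\M$ is bounded, and the exceptional probability is $O(\rho)$. In case (i) we also apply Proposition \ref{P5} on $[0,T']$ and rename $\X'$ as $\X$. The exceptional probability is then at most $C\eps\sqrt{T'}/R\le C\rho$. So in every case, with probability $1-O(\rho)$, the relations \eqref{main1} hold on $[0,T]$ without the term $\eps\M$.

Let $\vartheta=C\eps^2R^2/L$ be the bound on $|\tau(t)-t|$; it is at most $C\rho/L$. Typically $\widehat\X$ oscillates by at most $C\sqrt{\vartheta L}\le C\eps R$ on each subinterval of $[0,2T]$ of length $4\vartheta$. This gives $\sup_{t\le T}|\widehat X_\eps(t)-\widehat\X(t)|\le C\rho$. Outside an event of probability $C\vartheta$, the label $k$ does not jump within $3\vartheta$ of $T$. We may then make $\tau$ linear on $[T-2\vartheta,T]$ with $\tau(T)=T$, and obtain $d_T(X_\eps,\X)\le C\rho$.
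\end{proof}

\section{Optimality. Lower bounds and examples}

\begin{proof}[Proof of the lower bounds in Theorem \ref{T2}]
\emph{Step 1. The term $\eps L$.}
We use the classical argument based on large increments, cf.\ \cite{ER}. Choose $j$ and a unit vector $e$ with $e\cdot\Sigma_je>0$. With probability at least $c$, we have $k(t)=j$ throughout $[\frac12,1]$. Cut this interval into pieces of length $s\eps^2L$, where $s$ is a small constant. There are at least $\eps^{-3/2}$ pieces.

On each piece $\widehat X_\eps$ moves by at most $2c_1s\eps L$. Given $k$, the increments of $e\cdot\widehat\X$ over the pieces are independent, and for small $s$ each exceeds $4c_1s\eps L$ with probability at least $\eps$. Hence in any coupling $\sup_{t\le1}|\widehat X_\eps-\widehat\X|\ge c_1s\eps L$ with probability at least $c/2$. Thus $\Pi_T(\eps)\ge c\eps L$.

\medskip
\emph{Step 2. Non-uniform exits.}
By Step 1 we may assume that $T\ge L^2/\delta$. Let $T_0=\min(T,\delta^{-2})$ and $n=[c_2T_0]$ with a small constant $c_2$. The process $k$ makes $n$ jumps before time $T$ with probability at least $1-e^{-cT_0}$. If it does so and $d_T(X_\eps,\X)<1$, then the first $n+1$ labels of the two processes agree. By Proposition \ref{P2}, in any coupling
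$$
\Pb\big(d_T(X_\eps,\X)\ge1\big)\ge\Delta_n-e^{-cT_0}\ge c\,\eps^2\sqrt{T_0}.
$$
This proves (ii).

\medskip
\emph{Step 3. Circulation.}
Cut the path of $k$ into excursions from its initial state. Since $m$ is antisymmetric and the graph is connected, some excursion of positive probability has a non-zero sum of the $m_{kj}$. The reversed excursion has the opposite sum. So for some unit vector $e$ the increments of $e\cdot\M$ over the excursions are i.i.d., symmetric and non-degenerate. They have finite exponential moments.

Let $s\in(0,1)$ be a small number to be chosen; the constants in this step do not depend on it. Put
$$
T_0=\min\{T,(s/\eps)^4\},\qquad \rho=s\eps T_0^{1/4}\le s^2.
$$
We claim that no coupling satisfies $\Pb(d_T>\rho)\le\rho$ if $\rho\ge C_3\eps L$ with a large constant $C_3$. For $\rho<C_3\eps L$, Step 1 already gives $\Pi_T(\eps)\ge c\rho$. So the claim implies (i).

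Let $K=\lceil C_4\rho^2/\eps^2\rceil$ and $n=[c_3T_0/K]$, with $C_4$ large and $c_3$ small. Then
$$
n\asymp s^{-2}\sqrt{T_0}\ge L^2,\qquad n\rho/\sqrt{T_0}\asymp\rho/s^2.
$$
For a path $\omega=(x,k)$, let $r_0=0$ and let $r_l$ be the time of the $(lK)$-th return of the label to its initial value. Let $H_l$ be the sum of $e\cdot m_{kj}$ over the jumps in $(r_{l-1},r_l]$. We use the statistic
$$
F(\omega)=\sum_{l=1}^n\sgn(H_l)\ e\cdot\big(x(r_l)-x(r_{l-1})\big).
$$
It is invariant under changes of time. It changes by at most $2n\rho$ if $x$ is changed by at most $\rho$.

For the process $\X$ the $H_l$ are i.i.d., and $\Pb(|H_l|\ge c\sqrt K)\ge\frac34$ by the central limit theorem. By the choice of $C_4$ and $c_3$, outside an event of probability $Ce^{-cn}\le\rho$ we have
\begin{equation}\label{lowgood}
\eps\sum_{l\le n}|H_l|\ge5n\rho,\qquad r_n\le T_0/2.
\end{equation}
Given $k$, the variable $F(\X)$ is centred normal, so $\Pb(F(\X)>0)\le\frac12$. On the event \eqref{lowgood} its variance is at most $CT_0$. The corrected process $\X^\eps=(\widehat\X+\eps\M,k)$ satisfies $F(\X^\eps)=F(\X)+\eps\sum|H_l|$. Hence
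$$
\Pb\big(F(\X^\eps)>4n\rho\big)\ge\tfrac12+c\min\{1,n\rho/\sqrt{T_0}\}-\rho\ge\tfrac12+c\rho/s^2-\rho.
$$

Apply Theorem \ref{T1} on $[0,T_0]$ with $R=L$. Its spatial error is at most $\rho$, and its exceptional probability is at most $C\eps^2\sqrt{T_0}=C\rho^2/s^2\le C\rho$. Therefore
$$
\Pb\big(F(X_\eps)>2n\rho\big)\ge\tfrac12+c\rho/s^2-C\rho.
$$
On the other hand, a coupling with $\Pb(d_T>\rho)\le\rho$ would give
$$
\Pb\big(F(X_\eps)>2n\rho\big)\le\Pb(F(\X)>0)+2\rho\le\tfrac12+2\rho.
$$
For small $s$ these two inequalities are incompatible. The claim follows, and Theorem \ref{T2} is proved.
\end{proof}

All three cases occur among the models of \cite{PZ17}, already for $d=1$. In the examples below, the diagonal entries are fixed by the row sums and all other unlisted entries are zero.
\begin{itemize}
\item[--] Take the period $3$, with $P^0(x,x\pm3)=\frac14$ for $x\in3\mathbb Z$ and $V(x,x\pm1)=1$ for all $x$. The classes are the three residues, and we may take $h=0$. The sum of $m$ along the cycle $0\to1\to2\to0$ equals $3$. This is case (i).
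\item[--] Take the period $4$, with $P^0(x,x\pm2)=\frac14$ and $V(x,x+1)=V(x+1,x)=1$ for even $x$. The classes $\{0,2\}$, $\{1\}$, $\{3\}$ form a tree, so there is no circulation. The sites $0$ and $2$ lead to different classes. This is case (ii).
\item[--] Every medium with two classes belongs to case (iii).
\end{itemize}
In case (iii) our bounds match for $T\le\eps^{-2}L^2$, and they show that the invariance principle holds for $T=o(\eps^{-6}L^{-2})$. We do not claim that this last range is optimal.

\section*{Appendix: proofs of the propositions}

\begin{proof}[Proof of Proposition \ref{P1}]
(a) The restriction of $P^0$ to $B_k\setminus\{z\}$ has spectral radius less than one. Let $P^+(\gamma)$ be the weight obtained from the one-step weights $p_\xi+\delta|v_\xi|$. For small $c$, the sum $\sum P^+(\gamma)e^{c|\gamma|}$ is finite and analytic in $\delta$ near zero. Since $|P(\gamma)-P^0(\gamma)|\le P^+(\gamma)-P^0(\gamma)$, the first two bounds follow.

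Reversal maps the open paths from $z$ to $y$ bijectively onto the paths in $B_k$ from $y$ stopped at their first visit to $z$. By \eqref{corr}, the sum of $\phi$ along the $P^0$-walk is a martingale. Optional stopping gives, for the open paths ending at $y$,
\begin{equation}\label{open}
\sum P^0(\gamma)=1,\qquad \sum\phi(\gamma)P^0(\gamma)=0.
\end{equation}
The first identity says that a $P^0$-loop makes on average one step from each site of $B_k$. So its mean length is $|B_k|$, and the mean quadratic variation of the martingale over a loop is $|B_k|\Sigma_k$.

(b) An exit step $(y,\xi)$ has weight $\delta v_\xi(y)$. By (a), the sums in \eqref{open} change by $O(\delta)$ when $P^0$ is replaced by $P$. All the assertions follow.

(c) By (b), the transition matrix of the chain $(Z_i)$ converges as $\eps\to0$. The limit has a single recurrent class $\{z:a(z)>0\}$, because the graph $\{\alpha_{kj}>0\}$ is connected. So the eigenvalue one of the limit is simple. Hence the Poisson equation for $(Z_i)$, with a bounded right-hand side of zero stationary mean, has a solution bounded uniformly in $\eps$.

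Let $P_k$ be the restriction to $B_k$ of the transition matrix on the torus, and put $G_k=(I-P_k)^{-1}$. This matrix is symmetric, $G_k\ge\frac12I$, and $\delta G_ka=\mathbf 1$. A sojourn from $z$ ends with the step $(y,\xi)$ with probability $\delta G_k(z,y)v_\xi(y)$. Since $\sum_za(z)\,\delta G_k(z,y)=1$, the stationary law of $(Z_i)$ is proportional to $a$, and the stationary law of the exit step is proportional to $v_\xi(y)$. Moreover,
$$
\sum_{z\in B_k}a(z)\,\E_zt_1=(a,G_k\mathbf 1)=\frac{|B_k|}\delta=\sum_{z\in B_k}\frac{a(z)}{\delta\lambda_k}.
$$
So the function $\E_zt_1-(\delta\lambda_{k(z)})^{-1}$ has zero stationary mean. By (a) and (b) it is bounded, since $\E_zt_1=q_z^{-1}\sum_{\rm loops}|\gamma|P(\gamma)+O(1)$. We take for $\psi$ the solution of the corresponding Poisson equation.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P2}]
From $z\in B_k$ the next label is $j$ with probability $\delta G_ka_j(z)$. For uniform exits this equals $\mu_{kj}$, and $\Delta_n=0$. In general it equals $\mu_{kj}(1+O(\delta))$, and so does the conditional probability of $j$ given the previous labels. Let $\Lambda$ be the density of the law of $(k_1,\dots,k_{n+1})$ with respect to the limit law, and take norms under the limit law. Successive conditioning gives $\|\Lambda\|_2^2\le(1+C\delta^2)^n$. Hence $\|\Lambda-1\|_2\le C\delta\sqrt n$ for $n\le\delta^{-2}$, which proves the upper bound.

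If $\chi=1$, choose $k\ne j$ such that $f=a_j-\mu_{kj}a$ does not vanish identically on $B_k$. Put $\varphi(l)=\mathbf 1\{l=j\}-\mu_{kj}$ and
$$
Q=\sum_{i=2}^n\varphi(k_{i-1})\,\mathbf 1\{k_i=k\}\,\varphi(k_{i+1}).
$$
Under the limit law $Q$ is a sum of bounded martingale differences. So it has mean zero and $\|Q\|_4\le C\sqrt n$.

For the stationary chain $(Z_i)$ we have $\Pb(k_{i-1}=l,\,Z_i=z)=a_l(z)/\bar a$, where $\bar a=\sum_{y\in\mathbb T^d}a(y)$. The stationary mean of one term of $Q$ is therefore
$$
\delta\,(f,G_kf)/\bar a\ \ge\ \delta\,(f,f)/(2\bar a).
$$
By the uniform bound for the Poisson equation, for any starting site $\E Q\ge c\delta n-C$. For $C\delta^{-1}\le n\le\delta^{-2}$, H\"older's inequality now gives
$$
c\delta n\le\|\Lambda-1\|_{4/3}\|Q\|_4\le C\|\Lambda-1\|_1^{1/2}\|\Lambda-1\|_2^{1/2}\sqrt n\le C(\Delta_n\delta\sqrt n)^{1/2}\sqrt n.
$$
This is the lower bound.
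\end{proof}

\begin{proof}[Proof of Proposition \ref{P3}]
Each estimate below holds with probability $1-O(\eps^{20})$ if its constant is large. Fix a large $C_0$. If $U<C_0L$, we take $b(r)=w(rU)/\sqrt U$ and use \eqref{mod}. Otherwise let $p$ be the largest integer with $2^{-p}U\ge C_0L$. Consider the dyadic subintervals $I$ of $[0,U]$ of generations $0,\dots,p$, and call their endpoints grid points. Let $\omega_I$ be the oscillation of $\sigma\beta$ on $I$. By \eqref{mod}, $\omega_I\le|I|/2$ for all these $I$. If this fails, we again define $b$ by scaling. We now condition on a path $\beta$ for which it holds. Then $t$ is strictly increasing on the grid.

\smallskip
\emph{Step 1.} L\'evy's construction represents a Brownian motion $\widetilde w$ at the times $t(u)$, where $u$ is a grid point, as
\begin{equation}\label{levy}
\widetilde w(t(u))=\frac{t(u)}{\sqrt{t(U)}}\,\mathsf g+\sum_I\Psi_I^t(u)\,\mathsf g_I.
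\end{equation}
Here $\mathsf g,\mathsf g_I$ are independent standard normal vectors, and $I$ runs over the generations $0,\dots,p-1$. The function $\Psi_I^t$ vanishes outside $I=[u_0,u_1]$. If $l,l'$ are the increments of $t$ on the two halves of $I$, then on the left half
$$
\Psi_I^t(u)=(t(u)-t(u_0))\sqrt{\frac{l'}{l(l+l')}},
$$
and the symmetric formula holds on the right half.

We read off $\mathsf g,\mathsf g_I$ from the expansion \eqref{levy} of $w$ with the identity in place of $t$. With these vectors we define $\widetilde w$ by \eqref{levy}, fill the gaps with independent Brownian bridges, and put $b(r)=\widetilde w(r\,t(U))/\sqrt{t(U)}$. For every $\beta$ this is a standard Brownian motion, and $b(1)=\mathsf g=w(U)/\sqrt U$.

The expression for $\Psi^t_I$ is smooth and homogeneous of degree $\frac12$ in $(t(u)-t(u_0),l,l')$, and $l,l'\in[|I|/4,3|I|/4]$. Hence $|\Psi_I^t-\Psi_I^{\rm id}|\le C\omega_I/\sqrt{|I|}$. In the same way, the first term of \eqref{levy} and the factor $\sqrt{U/t(U)}$ change the standard deviation by $O(\omega_{[0,U]}/\sqrt U)$. So at a grid point $u$ the vector
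\begin{equation}\label{diff}
w(u)-\sqrt U\,b\big(t(u)/t(U)\big)
\end{equation}
is centred normal with variance at most $C\sum_{I\ni u}\omega_I^2/|I|$.

\smallskip
\emph{Step 2.} We bound this sum under the unconditioned law of $\beta$. Let $d_l=2^{-l}U$ for $l\le p$, and $d_{p+1}=0$. Let $O_l\sqrt{d_l}$ be the sum of the oscillations of $\beta$ on the two intervals $\{u'\in[0,U]:d_{l+1}\le\pm(u'-u)\le d_l\}$. The $O_l$ are independent and $\E e^{cO_l^2}\le C$. An interval $I\ni u$ of generation $j$ satisfies
$$
\omega_I/\sqrt{|I|}\le\sigma\sum_{l\ge j}2^{-(l-j)/2}O_l,
$$
and there are at most two such intervals. By Young's inequality and the bound $p\le CL$,
$$
\sum_{I\ni u}\omega_I^2/|I|\le C\sum_{l\le p}O_l^2\le CL
$$
at all grid points. Thus \eqref{diff} is $O(L)$ on the grid. The mesh is $O(L)$ and $t(U)\asymp U$. Applying \eqref{mod} to $\beta$, $w$ and $\widetilde w$ completes the proof.
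\end{proof}

\begin{proof}[Proof of Proposition \ref{P4}]
The truncation changes the means by at most $C\,\E(|v|+|H|)^2\le C\delta$. Let $\Phi_{v,H}$ be the density of $\mathcal N(v,I+H)$ with respect to $\mathcal N(0,I)$. For $|v|+|H|\le\frac1{10}$, its first and second derivatives in $(v,H)$ are bounded by $Ce^{|x|^2/8}$. This function belongs to $L^2(\mathcal N(0,I))$. Taylor's formula at $(0,0)$ gives
$$
\|\E\Phi_{v,H}-1\|_{L^2(\mathcal N(0,I))}\le C\big(|\E v|+|\E H|+\E(|v|+|H|)^2\big)\le C\delta.
$$
The relative entropy does not exceed the square of the left-hand side.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P5}]
The invariant law of $k(t)$ is proportional to $|B_k|$. By antisymmetry, the drift $\sum_j\alpha_{kj}m_{kj}$ of $\M$ has zero mean under this law. So $\M$ differs by a bounded process from a martingale with bounded jumps and bounded jump rate. For every initial state we get $\E\sup_{t\le s}|\M(t)|^4\le Cs^2$ for $s\ge1$.

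Define the stopping times $r_0=0$ and
$$
r_{j+1}=\min\Big\{r_j+R^2,\ \inf\{t>r_j:|\M(t)-\M(r_j)|\ge C_5R\}\Big\},
$$
and put $l_j=r_{j+1}-r_j$. Conditionally on the past at $r_j$, we have $\Pb(l_j\le s)\le Cs^2/R^4$ for $1\le s<R^2$. Hence, under the same conditioning,
$$
\E\,l_j\ge cR^2,\qquad \E\frac{R^2}{\max(l_j,1)}=1+\int_1^{R^2}\frac{R^2}{s^2}\,\Pb(l_j\le s)\,ds\le C.
$$
The intervals with $r_j<T$ lie in $[0,2T]$, so their expected number is at most $CT/R^2$. Therefore
\begin{equation}\label{energy}
\E\sum_{j:\,r_j<T}\frac{R^2}{\max(l_j,1)}\le\frac{CT}{R^2}.
\end{equation}

By irreducibility and \eqref{nondeg}, for a large $C_6$ it is typical that $\int_J\Sigma_{k(t)}dt\ge c|J|\,I$ for every interval $J\subset[0,2T]$ with $|J|\ge C_6L$. It is also typical that every such interval of length $C_6L$ contains $O(L)$ jumps. If $C_5$ is large, the second property implies $l_j\ge C_6L$ whenever $r_j<T$. On this event put
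$$
A_j(t)=\int_{r_j}^t\Sigma_{k(s)}ds,\qquad A_j=A_j(r_{j+1}),\qquad M_j=\M(r_{j+1})-\M(r_j),
$$
$$
f(t)=\M(r_j)+A_j(t)A_j^{-1}M_j\quad\hbox{for } t\in[r_j,r_{j+1}],\ r_j<T,
$$
and keep $f$ constant afterwards. Off this event put $f=0$. On the event we have $A_j\ge cl_jI$ and $|M_j|\le CR$, so $|f-\M|\le CR$ on $[0,T]$.

Given $k$, adding $\eps f$ to $\widehat\X$ amounts to adding the deterministic drift $\eps\Sigma_{k(t)}^{1/2}A_j^{-1}M_j$ to the driving Brownian motion. By the Cameron--Martin formula, the relative entropy of this shift is
$$
\frac{\eps^2}2\sum_jM_j\cdot A_j^{-1}M_j\le C\eps^2\sum_j\frac{R^2}{l_j}.
$$
By \eqref{energy} and Pinsker's inequality, the laws of $(\widehat\X+\eps f,k)$ and $\X$ are within total variation distance $C\eps\sqrt T/R$. A maximal coupling gives $\X'$.
\end{proof}

\end{document}
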